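\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{defn}[thm]{{\sc Definition}}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\db}{\bar{\partial}}

\title[Higher direct images by fibre integration]
      {Higher direct images of Lagrangian fibrations by fibre integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of Matsushita's isomorphism
 $R^{i}f_{*}\OO_{X} \cong \Omega^{i}_{S}$ for a Lagrangian fibration
 $f : X \to S$ between smooth projective manifolds. The isomorphism is
 an integral along the fibres, and a preimage of every local form on $S$
 is written down explicitly. The proof rests on textbook K\"{a}hler
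 geometry and needs no information about the singular fibres.
\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the terminology. All manifolds are connected.

\begin{defn}\label{lagrangian}
 Let $(X,\omega)$ be a holomorphic symplectic K\"{a}hler manifold of
 dimension $2n$ and $S$ a complex manifold. By a Lagrangian fibration
 we mean a proper surjective morphism $f : X \to S$ whose general fibre
 $F$ is connected, has dimension $n$ and satisfies $\omega|_{F} = 0$.
\end{defn}

\noindent
Connectedness of the fibres is tacit in \cite{matsu}; it is equivalent
to the case $i=0$ below. The purpose of this note is to give an
elementary proof of the main theorem of that paper, in the following
explicit form.

\begin{thm}\label{main}
 If $f : X \to S$ is a Lagrangian fibration and $X$ and $S$ are smooth
 and projective, then
$$
 R^{i}f_{*}\OO_{X} \cong \Omega^{i}_{S} \qquad \mbox{for all } i \ge 0 .
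$$
 For $0 \le i \le n$ and any K\"{a}hler form $\kappa$ on $X$, an
 isomorphism is given on $\db$-closed $(0,i)$-forms $\alpha$ by
\begin{equation}\label{psi}
 \psi_{i}(\alpha) :=
 f_{*}\left( \frac{\omega^{i}}{i!} \wedge \frac{\kappa^{n-i}}{(n-i)!}
 \wedge \alpha \right),
\end{equation}
 where $f_{*}$ is the direct image of currents.
\end{thm}

\noindent
The formula (\ref{psi}) makes sense over the whole of $S$, so nothing
has to be extended across the discriminant locus. One application of
the Leibniz rule shows that $\psi_{i}$ is surjective at every point.
It is then injective, because its source is torsion free and has the
same rank as its target.

\vspace{3mm}

\noindent
{\sc Remark 1. \quad}
Matsushita \cite{matsu} constructs the isomorphism over the smooth part
of $f$. He extends it in codimension one by classifying the singular
fibres and using canonical extensions of variations of Hodge structure.
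He then extends it to $S$ by reflexivity, which comes from Koll\'{a}r's
decomposition theorem \cite{kollar2}. The result was published in
\cite{matsu2} and carried over to singular bases by Ou \cite{ou}.
The shortest earlier proof that we know is Schnell's
\cite[Chapter 4]{schnell}. It combines the isomorphisms
$\omega^{k} : \Omega_{X}^{n-k} \to \Omega_{X}^{n+k}$ with the
decomposition theorem and the relative hard Lefschetz theorem for
Saito's Hodge modules, and with Koll\'{a}r's torsion freeness theorem
\cite{kollar}. Of the theorems just listed we keep only torsion
freeness, which Matsushita also uses, and we include its short proof.

\vspace{3mm}

\noindent
{\sc Remark 2. \quad}
Several ideas below are borrowed. Schnell's proof is the closest to
ours: it too uses powers of $\omega$ and $\kappa$ and concludes by
torsion freeness. The contraction of a K\"{a}hler form with Hamiltonian
vector fields is used by Abasheva and Rogov \cite{AR} and Abasheva
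\cite{abasheva} to describe the isomorphism for $i=1$; they rely on the
theorems of Matsushita and Ou for its bijectivity. Producing a left
inverse by integrating against a power of $\kappa$ is the classical way
to show that $f^{*}$ is injective on cohomology
\cite[Lemma 7.28]{voisin}. The proof of torsion freeness is Enoki's
\cite{enoki}. What we add is the map (\ref{psi}) and the identity
(\ref{key}) of Section 3, which we have not found in the literature.

\vspace{3mm}

\noindent
The decomposition of $Rf_{*}\OO_{X}$, an input of the earlier proofs,
is here a by-product. So we also recover the Hodge numbers of the base
computed in \cite{matsu}.

\begin{cor}\label{hodge}
 In the situation of Theorem \ref{main},
$$
 Rf_{*}\OO_{X} \cong \bigoplus_{i=0}^{n} \Omega^{i}_{S}[-i].
$$
 If $X$ is irreducible symplectic, then
 $h^{p,q}(S) = h^{p,q}({\mathbb P}^{n})$ for all $p$ and $q$.
\end{cor}

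\noindent
Section 2 collects three standard facts. Section 3 contains the proofs
of Theorem \ref{main} and Corollary \ref{hodge}. Section 4 reproduces
Enoki's argument, and a reader who knows Koll\'{a}r's theorem may skip
it.

\section{Preliminary}

Throughout this section and the next, $f : X \to S$ is as in Theorem
\ref{main}, so $\dim X = 2n$ and $\dim S = n$. We work in the analytic
topology, which is harmless by GAGA. We write $X_{U} := f^{-1}(U)$ for
an open set $U \subset S$, and $\iota_{v}$ for the contraction with a
vector field $v$.

Let $\gamma$ be a smooth $(p,q)$-form on $X_{U}$. Since $f$ is proper,
the formula
$$
 \langle f_{*}\gamma , \eta \rangle := \int_{X_{U}} \gamma \wedge f^{*}\eta ,
$$
where $\eta$ runs over the smooth forms with compact support in $U$,
defines a current $f_{*}\gamma$ of type $(p-n,q-n)$ on $U$. This does
not require $f$ to be smooth or flat.

\begin{lem}\label{push}
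 The direct image has the following properties.
\begin{enumerate}
 \item $f_{*}\db\gamma = \db f_{*}\gamma$, and
       $f_{*}(f^{*}\beta \wedge \gamma) = \beta \wedge f_{*}\gamma$
       for every smooth form $\beta$ on $U$.
 \item If $\gamma$ is $\db$-closed of type $(n+i,n)$, then $f_{*}\gamma$
       is a holomorphic $i$-form on $U$. It is zero if $\gamma$ is
       $\db$-exact.
 \item $c := f_{*}(\kappa^{n}/n!)$ is a positive constant.
 \item If $v$ is a vector field on $X_{U}$ with $df(v) = 0$, then
       $f_{*}(\iota_{v}\gamma) = 0$.
\end{enumerate}
\end{lem}

\noindent
{\sc Proof. \quad}
(1) follows from Stokes' theorem and the definition.

(2) By (1), $f_{*}\gamma$ is a $\db$-closed current of type $(i,0)$.
Its coefficients are distributions which satisfy the Cauchy--Riemann
equations, so they are holomorphic functions
\cite[Chapter I, \S 3]{demailly}. If $\gamma = \db\gamma'$, then
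$f_{*}\gamma'$ has type $(i,-1)$ and therefore vanishes. Hence
$f_{*}\gamma = \db f_{*}\gamma' = 0$.

(3) By (2), $c$ is a holomorphic function on $S$. By Fubini's theorem,
its value at a regular value of $f$ is the volume of the fibre, a
positive real number. Hence $c$ is constant.

(4) Let $\eta$ be a test form such that
$\iota_{v}\gamma \wedge f^{*}\eta$ has top degree $4n$. Then
$\gamma \wedge f^{*}\eta$ has degree $4n+1$ and is zero. Since
$\iota_{v}f^{*}\eta = 0$, we get
$\iota_{v}\gamma \wedge f^{*}\eta = \iota_{v}(\gamma \wedge f^{*}\eta) = 0$.
\qed

\vspace{3mm}

\noindent
Next we use the Lagrangian condition. For a holomorphic $1$-form $\beta$
on $U$, let $v_{\beta}$ be the holomorphic vector field on $X_{U}$
determined by
$$
 \iota_{v_{\beta}}\omega = -f^{*}\beta .
$$

\begin{lem}\label{vertical}
 We have $df(v_{\beta}) = 0$ on $X_{U}$. Moreover $R^{i}f_{*}\OO_{X}$
 has rank $\binom{n}{i}$ for every $i \ge 0$.
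\end{lem}

\noindent
{\sc Proof. \quad}
Let $x$ be a point of a general fibre $F$. Since $f^{*}\beta$ vanishes
on $T_{x}F$, the vector $v_{\beta}(x)$ is $\omega$-orthogonal to
$T_{x}F$. A Lagrangian subspace is its own orthogonal, so
$v_{\beta}(x) \in T_{x}F$. Thus $df(v_{\beta})$ vanishes on a dense
subset of $X_{U}$, and hence everywhere.

Let $t_{1},\ldots,t_{n}$ be coordinates near $f(F)$. The forms
$f^{*}dt_{j}$ are linearly independent at each point of $F$, so the
fields $v_{dt_{j}}$ trivialize $T_{F}$. As $F$ is compact, connected and
K\"{a}hler, Hodge symmetry gives
$h^{i}(F,\OO_{F}) = h^{0}(F,\Omega^{i}_{F}) = \binom{n}{i}$. By base
change at a general point of $S$, this is the rank of
$R^{i}f_{*}\OO_{X}$.
\qed

\vspace{3mm}

\noindent
The last fact has nothing to do with symplectic geometry. It is proved
in Section 4.

\begin{prop}[{Koll\'{a}r \cite[Theorem 2.1]{kollar}}]\label{torsion}
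 Let $g : Y \to Z$ be a surjective morphism of projective manifolds and
 $K_{Y}$ the canonical bundle of $Y$. Then every $R^{i}g_{*}K_{Y}$ is
 torsion free.
\end{prop}

\section{From higher direct images to holomorphic forms}

\noindent
{\sc Proof of Theorem \ref{main}. \quad}
The argument has three steps.

\vspace{2mm}

\noindent
{\sc Step 1. \quad}
We check that $\psi_{i}$ is well defined. For $0 \le i \le n$, the form
$$
 \mu_{i} := \frac{\omega^{i}}{i!} \wedge \frac{\kappa^{n-i}}{(n-i)!}
$$
is $\db$-closed of type $(n+i,n-i)$. If $\alpha$ is a $\db$-closed
$(0,i)$-form on $X_{U}$, then $\mu_{i} \wedge \alpha$ is $\db$-closed of
type $(n+i,n)$, and it is $\db$-exact when $\alpha$ is. By Lemma
\ref{push} (1) and (2), $\psi_{i}(\alpha) = f_{*}(\mu_{i} \wedge \alpha)$
defines an $\OO_{S}(U)$-linear map
$H^{i}(X_{U},\OO_{X}) \to \Omega^{i}_{S}(U)$. These maps commute with
restriction, so they give a morphism of $\OO_{S}$-modules
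$$
 \psi_{i} : R^{i}f_{*}\OO_{X} \to \Omega^{i}_{S}.
$$

\noindent
{\sc Step 2. \quad}
We show that $\psi_{i}$ is surjective. For a holomorphic $1$-form
$\beta$ on $U$, put
$$
 \theta_{\beta} := \iota_{v_{\beta}}\kappa .
$$
This is a smooth $(0,1)$-form on $X_{U}$. Since $v_{\beta}$ is
holomorphic, $\db\theta_{\beta} = -\iota_{v_{\beta}}\db\kappa = 0$.

Let $\alpha$ be a $\db$-closed $(0,j)$-form on $X_{U}$ with
$0 \le j < n$. We have $\iota_{v_{\beta}}\alpha = 0$, because $v_{\beta}$
has type $(1,0)$. Hence the Leibniz rule gives
$$
 \iota_{v_{\beta}}\left(
 \frac{\omega^{j+1}}{(j+1)!} \wedge \frac{\kappa^{n-j}}{(n-j)!}
 \wedge \alpha \right)
 = - f^{*}\beta \wedge \mu_{j} \wedge \alpha
   + \mu_{j+1} \wedge \theta_{\beta} \wedge \alpha .
$$
Apply $f_{*}$. The left hand side goes to zero by Lemma \ref{vertical}
and Lemma \ref{push} (4). By Lemma \ref{push} (1), what remains is
\begin{equation}\label{key}
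 \psi_{j+1}(\theta_{\beta} \wedge \alpha) = \beta \wedge \psi_{j}(\alpha).
\end{equation}
We have $\psi_{0}(1) = c \ne 0$ by Lemma \ref{push} (3). Using
(\ref{key}) $i$ times, we find
\begin{equation}\label{inverse}
 \psi_{i}(\theta_{\beta_{1}} \wedge \cdots \wedge \theta_{\beta_{i}})
 = c \, \beta_{1} \wedge \cdots \wedge \beta_{i}
\end{equation}
for all holomorphic $1$-forms $\beta_{1},\ldots,\beta_{i}$ on any open
set $U \subset S$. Such products generate $\Omega^{i}_{S}$, so
$\psi_{i}$ is surjective.

\vspace{2mm}

\noindent
{\sc Step 3. \quad}
We show that $\psi_{i}$ is injective. Since $\omega^{n}$ trivializes
$K_{X}$, the sheaf $R^{i}f_{*}\OO_{X}$ is torsion free by Proposition
\ref{torsion}. It has the same rank as $\Omega^{i}_{S}$ by Lemma
\ref{vertical}. The kernel of the surjection $\psi_{i}$ is therefore
torsion free of rank zero, and so it vanishes. For $i > n$, the sheaf
$R^{i}f_{*}\OO_{X}$ is itself torsion free of rank zero, whence
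$R^{i}f_{*}\OO_{X} = 0 = \Omega^{i}_{S}$.
\qed

\vspace{3mm}

\noindent
{\sc Remark 3. \quad}
Projectivity enters only through Proposition \ref{torsion}. Takegoshi
\cite[Theorem 6.5]{takegoshi} proved that $R^{i}g_{*}K_{Y}$ is torsion
free for every proper surjective morphism $g$ from a K\"{a}hler manifold
$Y$ to a complex manifold. With his theorem in Step 3, the same proof
applies to every Lagrangian fibration in the sense of Definition
\ref{lagrangian}, compact or not. This is the generality obtained in
\cite{schnell}.

\vspace{3mm}

\noindent
{\sc Proof of Corollary \ref{hodge}. \quad}
The direct image $(f_{*}{\mathcal A}^{0,\bullet}_{X},\db)$ of the
Dolbeault complex represents $Rf_{*}\OO_{X}$. The map
$\beta \mapsto \theta_{\beta}$ is $\OO_{S}$-linear and its values are
$\db$-closed. So its exterior powers form a morphism of complexes
$$
 (\Omega^{\bullet}_{S},0) \to (f_{*}{\mathcal A}^{0,\bullet}_{X},\db),
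 \qquad
 \beta_{1} \wedge \cdots \wedge \beta_{i} \mapsto
 \theta_{\beta_{1}} \wedge \cdots \wedge \theta_{\beta_{i}} .
$$
By (\ref{inverse}), it induces $c\,\psi_{i}^{-1}$ on the $i$-th
cohomology sheaf for $i \le n$, and the higher cohomology sheaves
vanish. Hence it is a quasi-isomorphism. Taking hypercohomology,
$$
 h^{k}(X,\OO_{X}) = \sum_{p+q=k} h^{p,q}(S).
$$
If $X$ is irreducible symplectic and $0 \le k \le 2n$, the left hand
side is $1$ for even $k$ and $0$ for odd $k$ \cite{beauville}. The
powers of an ample class give $h^{p,p}(S) \ge 1$ for $0 \le p \le n$.
Thus these numbers equal $1$ and all other Hodge numbers of $S$ vanish.
\qed

\section{Torsion freeness of higher direct images}

Here we prove Proposition \ref{torsion} by the method of Enoki
\cite{enoki}; see also \cite[1.5]{fujino}. Nothing in this section is
new.

\begin{lem}[Enoki]\label{injective}
 Let $Y$ be a compact K\"{a}hler manifold, $M$ a hermitian holomorphic
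 line bundle whose curvature form $\sqrt{-1}\,\Theta$ is semipositive,
 and $s$ a nonzero holomorphic section of $M^{k}$ with $k \ge 1$. Then
 multiplication by $s$ is an injection
$$
 H^{i}(Y,K_{Y} \otimes M) \to H^{i}(Y,K_{Y} \otimes M^{k+1}).
$$
\end{lem}

\noindent
{\sc Proof. \quad}
Let $m = \dim Y$, and let $\Lambda$ be the adjoint of the wedge product
with the K\"{a}hler form. For a smooth $(m,i)$-form $u$ with values in
$M^{\ell}$, the Bochner--Kodaira--Nakano identity
\cite[Chapter VII, \S 1]{demailly} reads
\begin{equation}\label{nakano}
 \|\db u\|^{2} + \|\db^{*}u\|^{2}
 = \|\delta' u\|^{2}
 + \ell \int_{Y} \langle \sqrt{-1}\,\Theta \wedge \Lambda u , u \rangle \, dV .
\end{equation}
Here $\delta' = \sqrt{-1}\,[\Lambda,\db]$ is the adjoint of the
$(1,0)$-part of the Chern connection. The integrand is nonnegative: in
a unitary frame which diagonalizes the curvature, with eigenvalues
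$\lambda_{j} \ge 0$, it equals
$\sum_{|J|=i} \sum_{j \in J} \lambda_{j} |u_{J}|^{2}$.

Let $u$ be the harmonic representative of a nonzero class in
$H^{i}(Y,K_{Y} \otimes M)$. By (\ref{nakano}) with $\ell = 1$, we have
$\delta' u = 0$ and the integrand vanishes identically. Now replace $u$
by $su$. Since $s$ commutes with $\Lambda$ and $\db$, we have
$\delta'(su) = s\,\delta' u = 0$, while the integrand is multiplied by
$|s|^{2}$ and remains zero. By (\ref{nakano}) with $\ell = k+1$, the
form $su$ is harmonic. It is not zero, because the zero set of $s$ is
nowhere dense. Hence its class is not zero.
\qed

\vspace{3mm}

\noindent
{\sc Proof of Proposition \ref{torsion}. \quad}
Let ${\mathcal T}$ be the torsion subsheaf of $R^{i}g_{*}K_{Y}$. By
Serre's theorems there is a very ample line bundle $L$ on $Z$ such that
${\mathcal T} \otimes L$ is globally generated and
$H^{p}(Z,R^{q}g_{*}K_{Y} \otimes L^{\ell}) = 0$ for all $p \ge 1$,
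$q \ge 0$ and $\ell \ge 1$. The bundle $M := g^{*}L$ is semipositive for
the pullback of the Fubini--Study metric. The Leray spectral sequence
gives isomorphisms
$$
 H^{i}(Y,K_{Y} \otimes M^{\ell}) \cong
 H^{0}(Z,R^{i}g_{*}K_{Y} \otimes L^{\ell}) \qquad (\ell \ge 1),
$$
which are compatible with multiplication by sections of powers of $L$.

The annihilator of ${\mathcal T}$ is a nonzero ideal sheaf. So for large
$k$ there is a nonzero section $s$ of $L^{k}$ with $s{\mathcal T} = 0$,
and $g^{*}s \ne 0$ since $g$ is surjective. By Lemma \ref{injective},
multiplication by $s$ is injective on
$H^{0}(Z,R^{i}g_{*}K_{Y} \otimes L)$. It kills the subspace
$H^{0}(Z,{\mathcal T} \otimes L)$, which must therefore be zero. As
${\mathcal T} \otimes L$ is globally generated, ${\mathcal T} = 0$.
\qed

\end{document}
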